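\documentclass[pre,twocolumn,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Optimal self-assembly of a two-dimensional film on a slowly rearranging liquid substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations indicate that particles on an amorphous substrate form a somewhat more compact cluster when the substrate atoms move. How large can this benefit be? We study a Voronoi lattice gas on a substrate whose atoms rattle in cages and occasionally exchange places, and prove that at low temperature the benefit is as large as geometry allows. With $m$ empty cells, the interface left on a frozen substrate has a length of order $m$. At the same temperature and measurement time, a moving substrate leads from any initial state to a single void with the least possible lattice perimeter, $2\lceil2\sqrt m\,\rceil$. This happens at every coverage, in a window of vibration frequencies. The upper edge of the window has an activation energy close to one half of the full binding energy.
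\end{abstract}

\maketitle

\section{Introduction}

The performance of a two-dimensional (2D) material depends on how few holes and internal boundaries it contains. In bottom-up growth these defects have to be removed by the deposited particles themselves. Strong bonds make a compact film stable, but they also arrest the motion that would produce it. Liquid substrates, which have been used to grow uniform graphene \cite{Geng,Zeng}, supply a second source of motion. Other ways of escaping kinetic traps include driven internal states \cite{Bisker}, time-dependent interactions \cite{Fullerton}, and transverse forces \cite{Odd}.

Schwarcz and Burov described an amorphous substrate by a Voronoi tessellation \cite{SB19}, and then allowed the tessellation to move \cite{SB}. In their simulations, the length $U$ of the interface between occupied and empty cells is smallest at a nonzero vibration frequency $F(T)$, which grows with the temperature $T$. The evidence is numerical, it concerns a few hundred particles, and the gain is modest.

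Related models have been treated analytically. The competition of thermal hops with forced exchanges is the basis of the theory of driven alloys, where short-ranged exchanges act roughly as a higher effective temperature \cite{Martin,MartinBellon}. For the undriven lattice gas on a regular lattice, the low-temperature motion of droplets is understood rigorously \cite{BHN,BL,GL}. Rare noise is also known to select states of minimal interface in Schelling models \cite{Young,Zhang}. These works leave open the questions raised by Ref.~\cite{SB}. Can a substrate that moves with no regard to the particles improve $U$ by more than a constant factor? Can it produce the best possible cluster? What limits the useful frequencies?

In this paper we answer these questions in the low-temperature limit. We keep the Voronoi geometry, the binding energy, the escape rate, the observable, and the freezing protocol of Ref.~\cite{SB}, and work in continuous time. Three ingredients differ: the liquid has cage-and-jump dynamics, the sample has an occupied rim, and the bias in the choice of a hop's destination stays bounded as $T\to0$. We prove that substrate motion reduces $U$ from order $m$ to the optimal order $\sqrt m$, where $m$ is the number of empty cells. The improvement factor therefore diverges with the size of the sample. We also show that optimal assembly fails when the substrate is too slow or too fast, which gives Arrhenius bounds on $F(T)$.

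\section{MODELS AND METHODS}

One substrate atom is assigned to each site $s\in\mathbb Z^2$, its cage, and sits at $s+u_s$. Initially the displacements $u_s$ are independent and uniform in $[-\delta_0,\delta_0]^2$, with $0<\delta_0\le1/2$. The choice $\delta_0=1/2$ is the initial substrate of Ref.~\cite{SB} (see also Ref.~\cite{MH}). The atoms define Voronoi cells, and $f_{s,k}$ is the length of the edge shared by cells $s$ and $k$.

The sample is $\Lambda=\{1,\dots,L\}^2$, with $M=L^2$ cells. Of these, $m\ge1$ are empty (vacancies) and each of the others holds one mobile particle. The cells outside $\Lambda$ are permanently occupied and form the rim. Unless stated otherwise, the vacancies are initially placed uniformly at random, independently of the substrate. We write $b_s=1$ for an occupied cell and $b_s=0$ for an empty one. The energy of a particle is
\begin{equation}
E_s=-J\theta_s,\qquad \theta_s=\frac{\sum_k b_kf_{s,k}}{\sum_k f_{s,k}},
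\end{equation}
and compactness is measured by
\begin{equation}
U=\frac12\sum_{s,k}f_{s,k}\,|b_s-b_k|.
\end{equation}
A particle that has an empty Voronoi neighbor hops at the rate
\begin{equation}
e^{-\beta\theta_s},\qquad \beta=J/k_BT .
\end{equation}
Its destination may be chosen by any rule that gives each empty Voronoi neighbor a probability of at least $\gamma>0$, with $\gamma$ independent of $T$. Examples are the uniform choice, and Boltzmann weights at any fixed reference temperature. Detailed balance is not assumed.

The substrate is updated at the times $1/\nu,2/\nu,\dots$, where $\nu$ is the vibration frequency. An update has two parts. First, with probability
\begin{equation}
p=e^{-w\beta},\qquad w>0,
\end{equation}
the atoms in a uniformly chosen pair of nearest-neighbor cages of $\Lambda$ exchange places and carry their particles along. The barrier $wJ$ may be arbitrarily small. Second, all displacements are drawn afresh, uniformly in $[-\delta,\delta]^2$, with $0<\delta\le\delta_0$. Neither part depends on the particles. As in Ref.~\cite{SB}, the updates stop at $t/3$ and $U$ is measured at time $t$. A \emph{period} runs from one update to the next, or from the last update to $t$. The frozen substrate is the case $\nu=0$.

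We take the cage size $\delta$ to be small and independent of $L$. After an update, every Voronoi vertex then lies within $O(\delta)$ of the center of a lattice plaquette. Lattice neighbors share an edge of length $1+O(\delta)$, and one of the two diagonal pairs of each plaquette shares an edge of length $O(\delta)$. A cell thus has between four and eight neighbors, and the network changes from update to update. If $z_s$ counts the occupied sites among the four lattice neighbors of $s$, then
\begin{equation}
|\theta_s-z_s/4|\le\eta,\qquad \eta=O(\delta).
\label{eta}
\end{equation}
We assume $\eta<1/20$. Let $2h$ be the number of lattice bonds between an occupied and an empty site. A short edge contributes to $U$ only if its plaquette contains such a bond, so
\begin{equation}
U=2h\,[1+O(\delta)].
\label{Uh}
\end{equation}
Vacancies that meet $X$ columns and $Y$ rows satisfy $h\ge X+Y$ and $XY\ge m$. The least value of $h$ is \cite{HH}
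\begin{equation}
h_{\min}=\lceil2\sqrt m\,\rceil .
\end{equation}
It is attained only when the vacancies form a single \emph{void}, i.e., one lattice-connected component. The \emph{yield} $Q$ is the probability that $h=h_{\min}$ at time $t$.

We put $t=e^{\tau\beta}$ and let $\beta\to\infty$ with $L,m,\delta,\delta_0,w,\gamma,\tau$ fixed. The positive constants $c$ and $C$ may depend on these parameters but not on $\beta$. ``With high probability'' means with probability tending to one. The number of particle configurations is denoted by $S$.

\section{Results}

We begin with the frozen substrate, on which the interface stays extensive.

\textbf{Result 1.} \emph{Let $\nu=0$, with any destination rule.}

\emph{(a) Let $q_0\le m/M\le1-q_0$ with $q_0>0$, and let $\tau<1/2+\delta_0/5$. For all large $L$, $\liminf_{\beta\to\infty}\langle U\rangle\ge\kappa m$, where $\kappa>0$ depends only on $q_0$ and $\delta_0$.}

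\emph{(b) Let $\delta_0=\delta$, $\tau<3/4-\eta$, and $m\le\kappa_0M/\ln M$, where $\kappa_0$ is a small numerical constant. Then $\liminf_{\beta\to\infty}\langle U\rangle\ge2m$.}

\emph{Proof of (a).} Consider a $5\times5$ block that is occupied except for its center. Put the atoms of the concentric $9\times9$ patch on their lattice sites, but move the four corner atoms of the block inward by $d=\delta_0$ along both axes. Atoms outside the patch are too far away to affect the cells of the block.

Take the upper right corner site as the origin, and let $g=1/2-d^2$. The corner cell is a pentagon. Its vertices are
\[
(-\tfrac12-d,-\tfrac12),\quad(-g,g),\quad\frac{(g,g)}{1+2d},
\]
and their mirror images in the line $x=y$. The three edges shared with the block have total length at least $2(1-d^2)+\sqrt2\,d\ge2$. Each of the two other edges has length
\[
\frac{(1-2d^2)\sqrt{(1+d)^2+d^2}}{1+2d}\le\frac{1+d-\frac32d^2}{1+2d}\le1-\frac{7d}8 .
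\]
Hence $\theta\ge1/2+7d/32$ at a corner. A boundary cell next to a corner shares a length of at least $3-d-d^2$ with the block and exposes $1+\sqrt2\,d^2$, so it has $\theta>0.62$. All other particles of the block have $\theta\ge3/4$.

Thus $\theta>1/2+d/5$ throughout the block, whatever happens outside it. By continuity this remains true for a set of displacements whose probability is positive and independent of $L$. With high probability no particle of such a block hops before time $t$, and its central vacancy contributes at least $3$ to $U$. The sample contains $\lfloor L/9\rfloor^2$ disjoint patches. For large $L$, each has the required occupation pattern with a probability bounded below in terms of $q_0$. $\square$

\emph{Proof of (b).} By Eq.~(\ref{eta}), with high probability no particle with $z\ge3$ ever hops. A site can then be vacated only if it has two vacant lattice neighbors. The vacancies therefore stay in the closure of the initial vacancies under two-neighbor bootstrap percolation.

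We use the following facts \cite{AL}. The closure is a union of rectangles at mutual lattice distance at least $3$. Each is internally spanned, i.e., it is the closure of the initial vacancies inside it. If some internally spanned rectangle has longer side at least $k$, then one has longer side in $[k,2k]$.

An internally spanned rectangle contains an initial vacancy in every two adjacent columns and in every two adjacent rows. Let $q=m/M$. Each of the at most $2\ell M$ rectangles with longer side $\ell$ is therefore internally spanned with probability at most $(2\ell q)^{\lfloor\ell/2\rfloor}$. Take $k=\lfloor1/(4eq)\rfloor$. The probability that the closure has a rectangle with $\ell\ge k$ is at most $\sum_{\ell=k}^{2k}2\ell Me^{-\lfloor\ell/2\rfloor}$, which is below $1/10$ for small $\kappa_0$. The mean number of initial vacancies in rectangles with $2\le\ell<k$ is at most
\[
24qm+M\sum_{\ell=4}^{k}2\ell^3(2\ell q)^{\lfloor\ell/2\rfloor}=O(qm),
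\]
where the first term covers $\ell=2,3$. So, on average, more than $2m/3$ vacancies are rectangles by themselves. The eight particles around such a vacancy never move, and it contributes at least $3$ to $U$. $\square$

The proof of (a) is local and does not involve the destination rule. It therefore applies also to the frozen model of Ref.~\cite{SB}, for all $\tau<3/5$. Our main result is that a moving substrate removes the excess interface entirely.

\textbf{Result 2.} \emph{Let $\tau<3/4-3\eta$ and $\nu=e^{-a\beta}$, with}
\begin{equation}
1/2\le a<\tau-w .
\label{window}
\end{equation}
\emph{For every $L$, every $m$, and every initial configuration, $Q\to1$ as $\beta\to\infty$.}

By Eq.~(\ref{Uh}), $\langle U\rangle$ is then within a factor $1+O(\delta)$ of its least possible value on the final substrate. Wherever both results apply,
\begin{equation}
\liminf_{\beta\to\infty}\frac{\langle U\rangle_{\rm frozen}}{\langle U\rangle_{\rm liquid}}\ge\kappa'\sqrt m ,
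\label{gain}
\end{equation}
with $\kappa'>0$ independent of the size of the sample. For $\delta_0=1/2$ this covers every fixed coverage and $1/2+w<\tau<3/5$. The cases with $\delta_0=\delta$ show that the gain persists when the frozen and moving substrates are equally disordered.

To prove Result 2 we turn to the single-particle level. Let $z_*$ be the smaller of $2$ and the least $z$ among the mobile particles. We call a configuration \emph{relaxed} if $z_*=2$, and a hop \emph{orderly} if the hopping particle has $z=z_*$. Define
\begin{equation}
\Psi=h+z_*-2,\qquad \Phi=\sum_{(x,y)\ {\rm vacant}}(x+y).
\end{equation}
In a relaxed configuration $\Psi=h$. A step of a particle up or to the right lowers $\Phi$ by one.

A \emph{route} leads from one relaxed configuration to another. It consists of an optional exchange followed by any number of orderly hops, which use at most one diagonal of each plaquette. A \emph{plateau} is a class of relaxed configurations with equal $h$ that are joined by chains of exchange-free routes. It is \emph{open} if an exchange-free route leads from one of its members to a lower $h$.

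\textbf{Lemma 1.} \emph{(i) An orderly hop does not increase $\Psi$. If it leaves $\Psi$ unchanged, the reversed hop is orderly.}

\emph{(ii) In an unrelaxed configuration, every particle with $z=z_*$ can hop up or to the right. Fewer than $2LM$ such hops can occur in a row.}

\emph{(iii) An exchange-free route does not increase $h$. A route with an exchange increases $h$ by at most one, and if it does, it ends on an open plateau.}

\emph{Proof.} Let the move of one particle turn $b$ into $b'$ and change its coordination from $z$ to $z'$. Counting bonds gives $h(b')-h(b)=z-z'$. We may therefore define the height of the move,
\begin{equation}
A=h(b)+z-2=h(b')+z'-2 .
\label{height}
\end{equation}
We have $A\ge\Psi(b)$, with equality exactly when the move is orderly. Likewise $A\ge\Psi(b')$, with equality exactly when the reversed move is orderly. This gives (i), and it shows that plateaus are equivalence classes.

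A particle with $z\le1$ cannot have both its upper and its right neighbor occupied. Since $0<\Phi\le2LM$, (ii) follows.

The first claim of (iii) follows from (i). An exchange that changes a relaxed $b$ moves a particle with $z\le3$, so its height is at most $h(b)+1$. By (i), the route ends with $h\le h(b)+1$. In case of equality, $\Psi=h(b)+1$ at every stage after the exchange. All the moves, including the exchange, can then be reversed by orderly hops, which lead back to $b$. $\square$

An exchange therefore does no damage that hopping cannot repair. The next lemma shows that single exchanges suffice to leave every trap.

\textbf{Lemma 2.} \emph{From any relaxed configuration with $h=h_0>h_{\min}$, a chain of at most $S$ routes, each starting with an exchange, leads to $h<h_0$. All routes but the last end with $h=h_0$.}

\emph{Proof.} We use only moves between lattice neighbors, so the first move of a route can always be made by an exchange. Let $\mathcal C$ consist of the given configuration and all those reached from it by chains of such routes, each ending with $h=h_0$. Suppose that no such route leads from $\mathcal C$ to $h<h_0$. We show that $h_0=h_{\min}$. The bound $S$ then follows by erasing loops.

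Choose $b\in\mathcal C$ with the least $\Phi$. By Lemma 1, any configuration can be relaxed by orderly hops without increasing $\Psi$ or $\Phi$. Hence:

($*$) One move from $b$, followed by orderly hops, cannot produce a configuration with $\Psi\le h_0$ and $\Phi<\Phi(b)$.

\emph{Step 1: each void of $b$ is a Young diagram.} By ($*$), no particle with $z=2$ can hop up or right. So a site of $\Lambda$ is vacant whenever it has two vacant neighbors, one of them above it or to its right. Let $(i,j)$ and $(i,j+1)$ be vacant. If $(i\pm1,j+1)$ is vacant, so is $(i\pm1,j)$. If $(i-1,j)$ is vacant, so is $(i-1,j+1)$. Two touching horizontal runs of vacancies thus have the same left end, and the upper run is not longer. Each void is a stack of left-aligned rows whose lengths do not increase upward.

\emph{Step 2: there is only one void.} Suppose that a void extends from row $y_0>1$ to row $y_1$. Go through the columns $i$ of its top row from right to left. In each, move the particle at $(i,y_0-1)$ straight up to $(i,y_1)$. Every step lowers $\Phi$, and all steps of one particle have the same height.

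The first particle starts with $z\le3$. Each later one starts with $z\le2$, since its upper and right neighbors are vacant. Each particle lands with $z'\ge2$, since its upper and right neighbors are then occupied. The last lands with $z'\ge3$, since its left neighbor is occupied too. By Eq.~(\ref{height}), all heights are at most $h_0+1$, and the final configuration has $h\le h_0$.

Stop after the first move that results in $\Psi\le h_0$. Up to then, every move except the initial one starts from $\Psi=h_0+1$ and is therefore orderly. This contradicts ($*$), so $y_0=1$. By the symmetry $x\leftrightarrow y$, the void also starts in column $1$. Every void thus contains $(1,1)$.

\emph{Step 3: the void is optimal.} For a Young diagram with corner $(1,1)$, define a \emph{transfer} as follows. A particle leaves a site that can be added to the diagram. It follows a self-avoiding path through the void to a site that can be removed from the enlarged diagram. All other particles keep their upper and right neighbors, so they have $z\ge2$. At intermediate sites the walker has $z\le2$. Hence all moves after the first are orderly, and the outcome is relaxed. The first move is orderly too, unless it starts in row $1$ or column $1$.

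A diagram of width $X$ and height $Y$ has $h=X+Y$. Among the diagrams in $\mathcal C$ with corner $(1,1)$, choose one with the least $|X-Y|$, say with $X\ge Y$.

If $X\ge Y+2$, then $m\le XY\le(X-1)(Y+1)$. Fill the last column from the top by transfers. Take the first particle from $(1,Y+1)$ and the others from addable sites of the $(X-1)\times(Y+1)$ rectangle. Such sites exist by the bound on $m$, and none lies in row $1$ or column $1$. This is a single route. It preserves $h$ and lowers $|X-Y|$, a contradiction.

So $X\in\{Y,Y+1\}$. If $m\le(X-1)Y$, transfers from the $(X-1)\times Y$ rectangle fill the last column and lower $h$, again a contradiction. Therefore
\[
m>(X-1)Y=\lfloor(h_0-1)^2/4\rfloor .
\]
No set of $m$ vacancies then has $h\le h_0-1$, so $h_0=h_{\min}$. $\square$

We now compare routes with the actual dynamics. A period is \emph{regular} if all its hops are orderly and it ends in a relaxed configuration.

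\textbf{Lemma 3.} \emph{For any starting configuration and any displacements in $[-\delta,\delta]^2$, a period of length $N\ge e^{\beta/2}$ is irregular with probability at most $CNe^{-\beta(3/4-3\eta)}$.}

\emph{Proof.} In a relaxed configuration, hops occur at a total rate of at most $Me^{-\beta(1/2-\eta)}$. Hops that are not orderly occur there at a rate of at most $Me^{-\beta(3/4-\eta)}$, which is within the claimed bound.

In an unrelaxed configuration, the next hop fails to be orderly with probability at most $Me^{-\beta(1/4-2\eta)}$. By Lemma 1(ii), for large $\beta$ it is orderly and directed up or right with probability at least $\gamma/2$, and $2LM$ such hops in a row are impossible. The number of hops in a stretch of unrelaxed configurations therefore has a geometric tail, uniformly in $\beta$. The mean number of stretches is at most $1+MNe^{-\beta(1/2-\eta)}$. The mean number of hops in them that are not orderly is thus at most $CNe^{-\beta(3/4-3\eta)}$.

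Finally, the duration of a stretch has an exponential tail on the scale $Ce^{\beta(1/4+\eta)}$. The period ends inside a stretch with probability at most
\[
Ce^{\beta(1/4+\eta)}\left[N^{-1}+Me^{-\beta(1/2-\eta)}\right].
\]
For $N\ge e^{\beta/2}$ this also obeys the claimed bound. $\square$

\textbf{Lemma 4.} \emph{Assume the hypotheses of Result 2, and let a route lead from $b$ to $b'$. Consider a period that starts from $b$, and whose update includes an exchange if and only if the route does. With probability at least $\beta^{-C}$, the period is regular and ends either in $b'$ or with $h<h(b')$.}

\emph{Proof.} The required pair of cages is chosen with probability at least $1/(2M)$.

Next we arrange the diagonals. In a plaquette, let $r$ be the displacement of a corner atom away from the center. To first order, the sign of $r_{\rm SW}+r_{\rm NE}-r_{\rm NW}-r_{\rm SE}$ decides which diagonal pair shares an edge. Go through the plaquettes row by row, starting from the lower left. The NE atom of each belongs to no earlier plaquette, so these linear forms are independent. There is thus a displacement field $v$ on which they equal $\pm1$, with the signs that the route needs. Only finitely many atoms affect the sample. With probability at least $\beta^{-C}$ they all satisfy $|u_s-v_s/\beta|<c/\beta$. For small $c$ and large $\beta$, the diagonals are then the required ones and $\theta_s=z_s/4+O(1/\beta)$.

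On such a substrate the hop rates lie within constant factors of $e^{-\beta z/4}$. Let $t_0=e^{\beta/2}/2$. Any prescribed sequence of at most $S$ available orderly hops is performed within time $t_0$ with probability at least $c$. A relaxed configuration also survives for a time $t_0$ with probability at least $c$.

Use the first interval $t_0$ to reach $b'$ along the route, with its loops erased. By Lemma 3, with probability at least $c-o(1)$ this succeeds and all hops until $t_0$ before the end of the period are orderly. If $\Psi<h(b')$ at that moment, a regular period ends with $h<h(b')$. Otherwise Lemma 1(i) allows us to retrace the hops to $b'$, again without loops, and to wait there. This has probability at least $c$. Requiring the whole period to be regular costs only $o(1)$. $\square$

\emph{Proof of Result 2.} By Lemma 3, all periods are regular except with probability $Cte^{-\beta(3/4-3\eta)}\to0$. In the lower bounds below we may therefore count an irregular period as a success. After the first period, each regular period realizes a route.

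Let $k$ be a large fixed power of $\beta$, rounded to an integer. The mean number of exchanges, about $p\nu t/3$, grows exponentially with $\beta$ by Eq.~(\ref{window}). The gaps between exchanges are geometric with mean $1/p$, and $k\sqrt p\to0$. With high probability there are thus more than $k$ exchanges, and each of the last $k$ is preceded and followed by at least $p^{-1/2}$ exchange-free periods. We condition on such exchange times, which are independent of the other random choices. Cutting at the midpoints of the gaps gives $k$ \emph{cycles} with one exchange each. The last cycle ends at time $t$.

An exchange-free regular period either stays on its plateau or lowers $h$. By Lemma 4, $S$ such periods lead to any chosen member of the plateau, or to a lower $h$, with probability at least $\beta^{-C}$. On an open plateau they lower $h$ with probability at least $\beta^{-C}$. By Lemma 1(iii), an increase of $h$ caused by an exchange survives to the end of its cycle with probability at most
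\[
(1-\beta^{-C})^{\lfloor p^{-1/2}/(3S)\rfloor}.
\]
Since $p=e^{-w\beta}$, this tends to zero faster than any power of $\beta$. With high probability all $k$ exchanges are repaired, and $h$ never increases from the end of one cycle to the end of the next. We may count a failed repair as a success as well.

Suppose that a cycle starts in $b^0$ with $h>h_{\min}$, and let $b^0,b^1,\dots$ be the endpoints of the routes given by Lemma 2. In a cycle that starts on the plateau of $b^i$, use the $S$ periods before the exchange to reach $b^i$. Then apply Lemma 4 to the route from $b^i$ to $b^{i+1}$. With probability at least $\beta^{-C}$, the cycle ends on the plateau of $b^{i+1}$ or with a lower $h$.

As long as $h>h_{\min}$, each block of $S$ cycles therefore lowers $h$ with conditional probability at least $\beta^{-C_1}$, where $C_1$ does not depend on $k$. At most $2M$ such decreases are needed. For $k\ge\beta^{C_1+1}$ they occur with high probability. $\square$

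It remains to ask whether the restrictions on $\nu$ in Eq.~(\ref{window}) are real. They are, up to a strip of width $\eta+w$ in the exponent $a$.

\textbf{Result 3.} \emph{Let $2\le m\le L(L-3)$ and $\tau<3/4-\eta$. Then $\limsup_{\beta\to\infty} Q<1$ if (a) $p\nu t$ stays bounded, or if (b) $p\nu\,e^{\beta(1/2-\eta)}\to\infty$. Moreover, (c) if $p\nu\to\infty$, the bounds of Result 1 hold with $\delta_0$ replaced by $\delta$.}

\emph{Proof.} Let $b^\dagger$ have one vacancy at $(1,L)$, while the other $m-1$ fill the rows from the bottom, each from left to right. They lie in rows up to $L-3$. Every particle in the top three rows has $z\ge3$, however the lower vacancies are arranged. Without exchanges, none of these particles hops, with high probability. The top vacancy then stays isolated, and
\[
h\ge2+\lceil2\sqrt{m-1}\,\rceil>h_{\min}.
\]

In case (a), with probability at least $c$ the system starts in $b^\dagger$, the relevant initial displacements lie in $[-\delta,\delta]^2$, and no exchange occurs.

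In case (b) we may pass to a subsequence and, by (a), assume $p\nu t\to\infty$. For any fixed $K$, the last $K$ exchanges take a time of order $K/(p\nu)$. With high probability only particles with $z\le1$ hop during this time. We steer the system by choosing the pair in each exchange and the direction of each hop. Every choice succeeds with probability at least $\min\{\gamma,1/(2M)\}$.

First let every event move a particle up or right, until the vacancies form a Young diagram with corner $(1,1)$. Next use transfers to reach the diagram made of the $m-1$ lower vacancies of $b^\dagger$ and one more on top of the first column. During a transfer only the walker can have $z\le1$, so either kind of event can advance it. Then raise the extra vacancy to $(1,L)$ by exchanges, which keeps the configuration relaxed. Let the remaining exchanges act on pairs of occupied cages. The number of steps is bounded, so for large $K$ the last exchange leaves the system in $b^\dagger$ with probability at least $c$.

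In case (c), with high probability no hop occurs between the $K$th last exchange and the last update. Exchanges alone form a symmetric, irreducible, aperiodic chain. Letting $K\to\infty$ after $\beta\to\infty$ shows that the configuration at the last update is asymptotically uniform. It is independent of the final displacements, so Result 1 applies to the last period. $\square$

Where part (c) and Result 2 both apply, $\langle U\rangle$ is of order $m$ at both ends of the frequency axis and of order $\sqrt m$ in between. The non-monotonic dependence seen in Ref.~\cite{SB} thus becomes arbitrarily pronounced in large samples.

Finally, let $2\le m\le L(L-3)$ and $1/2+w<\tau<3/4-3\eta$. Let $F(T)$ be any frequency whose yield is within $o(1)$ of the best one. By Result 2 this yield tends to one. Result 3 then forces $pFt\to\infty$ and $pF\le Ce^{-\beta(1/2-\eta)}$. Up to terms that vanish as $T\to0$,
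\begin{equation}
\frac12-\eta-w\;\le\;-\frac{k_BT}{J}\ln F(T)\;\le\;\tau-w .
\label{F}
\end{equation}
For $\tau<1/2-\eta$, every sequence of frequencies has a subsequence that falls under (a) or (b), so no frequency gives $Q\to1$. The shortest time for optimal assembly therefore has an activation energy between $(1/2-\eta)J$ and $(1/2+w)J$. Near this shortest time, Eq.~(\ref{F}) becomes an Arrhenius law for $F(T)$, with activation energy $[1/2+O(\delta+w)]J$.

\section{Discussion}

Neither of the two kinds of motion assembles the film on its own in the available time. Thermal hopping is arrested, and substrate motion alone drives the particles toward a uniformly random arrangement. Together they reach the least possible lattice perimeter, and improve $U$ by the factor in Eq.~(\ref{gain}).

The proof gives each process a separate role. An exchange dislodges a particle with three bonds, which would take a time of about $e^{3J/4k_BT}$ thermally. Hopping then either repairs the damage or completes a rearrangement that costs no interface. The rattling keeps changing the energy landscape, so that no realization of the disorder can pin this repair. Repair needs the hops of particles with two bonds, whose rate is about $e^{-J/2k_BT}$, and the exchanges must be slower than that. A warmer sample therefore tolerates a faster substrate. This offers an explanation for the growth of $F(T)$ reported in Ref.~\cite{SB}, although Eq.~(\ref{F}) does not prove monotonicity at a fixed measurement time.

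Several of our tools are borrowed. Moving a droplet one row at a time is standard for low-temperature Kawasaki dynamics \cite{BHN,BL,GL}, and passing between plateaus by rare perturbations is the idea behind stochastic stability \cite{Young}. What is new is their use without detailed balance, at every coverage, and with a disorder strength that does not shrink with the sample.

The results have limits. The limit $T\to0$ is taken at fixed size, and we give no useful estimate of how low $T$ must be. The comparison is made at a given temperature, and we do not claim that the liquid outperforms a frozen substrate at its own optimal temperature. Results 2 and 3 are not proved for the Langevin substrate and periodic boundaries of Ref.~\cite{SB}, or for its destination weights, whose bias diverges as $T\to0$. Whether the gain remains unbounded under those rules is an open question.

\end{document}
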